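\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\rr}{{\bf r}}
\newcommand{\kk}{{\bf k}}
\newcommand{\JJ}{{\bf J}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fex}{f_{\rm ex}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{A sharp criterion for metal-nonmetal phase separation in expanded metals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a fluid of ions whose squared screening parameter vanishes with exponent $\beta$ at a continuous metal-nonmetal transition. No approximation is made for the ionic correlations. We prove that for $\beta<2$ the transition is always pre-empted by a volume jump, at every temperature and coupling strength, and that this bound on $\beta$ is sharp. Contrary to the existing model equation of state, the second coexistence line then has no critical point. A rounding of width $s$ restores one. For $\beta=1$ we locate it asymptotically exactly, with $T_c\propto s^{-3/2}$. At weak coupling we prove that the line is distinct from the liquid-vapour line, as proposed by Zel'dovich and Landau.
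\end{abstract}
\maketitle

\section{Introduction}

Whether an expanded metal has one first-order transition or two is a question that goes back to Zel'dovich and Landau (ZL) \cite{ZL}. They proposed that the loss of metallic conduction can have its own coexistence line and its own critical point. Neutron data on rubidium have been interpreted as evidence for such a separation \cite{Pilgrim}.

Theoretical support has come from approximate treatments of the Hubbard model \cite{YO} and from plasma models \cite{CHT,EN}. Bobrov, Trigger and Zagorodny argued that static screening must vanish at a second critical point \cite{BTZ}. Dijkstra and van Roij found, by mean-field theory and simulation, that a repulsive Yukawa fluid can condense if its screening grows with density \cite{DvR}.

The closest earlier work is that of Schirmacher, Pilgrim and Hensel (SPH) \cite{SPH}. They proposed that a {\it continuous} Mott-Anderson transition of the electrons suffices to make the ions separate. They let the squared screening parameter $\lambda^2$ vanish linearly at a threshold density, with an optional rounding, and added a screened-Coulomb term to the van der Waals pressure. For selected parameters they found a second coexistence line. It ends in a critical point both with and without rounding.

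That calculation replaces the pair correlations by a single shell of neighbours. It also uses the virial formula for a density-independent potential, which leaves out the pressure due to $d\lambda/dv$ and to the energy of each ion in its own screening cloud. It therefore does not decide whether the separation is a property of the model, or under which conditions it occurs.

Here we settle these questions. We keep the screening law of SPH, allow a general exponent $\beta$, and treat the Coulomb part of the configuration integral exactly. We show that the free energy gained by screening is bounded above and below by multiples of $\lambda^2$. Separation is then unavoidable for $\beta<2$, but not for $\beta\ge2$. The idea that a singular free energy destabilizes a compressible system is familiar from the work of Rice and Domb \cite{RD}. The task here is to establish the strength of the singularity in a Coulomb fluid.

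Section II defines the model and derives the equation of state and the estimates we need. Section III gives the criterion and the phase diagram. Section IV discusses what they do and do not imply for real metals.

\section{Model}

\subsubsection{General formalism}

We put $N$ point ions of charge $Q$ into a periodic cube of volume $\Omega=Nv$ with a neutralizing electronic background. We set $k_B=1$ and
\be
\rho=\frac1v,\quad a=\Big(\frac{3v}{4\pi}\Big)^{1/3},\quad b=\frac{Q^2}{T},\quad \Gamma=\frac ba,\quad \kappa=\lambda a,\quad k_D^2=4\pi b\rho .
\ee
Linear response with the dielectric function $1+\lambda^2/k^2$ gives the standard energy \cite{GH,HF}
\be\label{H}
H=Q^2\sum_{i<j}G_\lambda(\rr_{ij})+\tfrac12NQ^2m_\lambda,\qquad
G_\lambda(\rr)=\frac{4\pi}{\Omega}\sum_{\kk\ne0}\frac{e^{i\kk\cdot\rr}}{k^2+\lambda^2}.
\ee
Here $m_\lambda=\lim_{r\to0}[G_\lambda(\rr)-1/r]$, which tends to $-\lambda$ for $\Omega\to\infty$.

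Let $U=b\sum_{i<j}G_\lambda(\rr_{ij})$, let $Z_N$ be the average of $e^{-U}$ over independent uniform positions, and let $\av{\cdot}$ be the Gibbs average. Since $G_\lambda$ has zero mean, Jensen's inequality gives $Z_N\ge1$. It also gives $Z_N^{-1}=\av{e^U}\ge e^{\av U}$. Hence
\be\label{jensen}
\av U\le-\ln Z_N\le0 .
\ee

Like SPH, we describe the cores and the attraction by van der Waals terms with $A,B>0$. True hard spheres are treated in Theorem 1(c). Up to a function of $T$, the free energy per ion for $v>B$ is
\be\label{f}
f=f_0+\fex,\qquad f_0=-T\ln(v-B)-\frac Av,\qquad \fex=-\tfrac12Q^2\lambda+f_c,
\ee
with $f_c=-\lim_{N\to\infty}(T/N)\ln Z_N$. For $\lambda>0$, $G_\lambda$ is the periodized Yukawa potential minus the constant $4\pi/\lambda^2\Omega$. The limit therefore exists, is continuous in $v$, and agrees with that for free boundaries \cite{Ruelle}. Its existence at $\lambda=0$, and joint continuity in $(v,\lambda)$, follow from Lemma 1 below, which is uniform in $N$.

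The equilibrium volumes at pressure $P>0$ are the global minimizers of $f+Pv$. This is the double-tangent construction.

\subsubsection{Screening law and equation of state}

Let $v_M>B$ be the threshold volume, and write $x=v_M/v-1$ and $u=1-v/v_M$. We take
\be\label{law}
\lambda^2=\lambda_0^2\,[x]_s^{\,\beta},\qquad [x]_s=s\ln(1+e^{x/s}),\qquad [x]_0=\max(x,0).
\ee
The law of SPH is the case $\beta=1$.

Let $\phi(\rr)=Q\sum_jG_\lambda(\rr-\rr_j)$ be the electrostatic potential and $\sigma^2=\Omega^{-1}\av{\int\phi^2}$ its variance. Differentiating (\ref{H}) and using Parseval's identity, we get
\be\label{HF}
\frac{\partial H}{\partial\lambda^2}=-\frac1{8\pi}\int\phi^2,\qquad
\frac{\partial\fex}{\partial\lambda^2}=-\frac{v\sigma^2}{8\pi}.
\ee
At fixed reduced coordinates, $H$ is $Q^2/a$ times a function of $\kappa$. Wherever $\lambda^2(v)$ is differentiable, the pressure of the uniform fluid is therefore, exactly for each $N$,
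\be\label{eos}
P=\frac{T}{v-B}-\frac A{v^2}+\frac{\av H}{3Nv}
+\frac{\sigma^2}{8\pi}\Big(\frac23\lambda^2+v\frac{d\lambda^2}{dv}\Big).
\ee
The last term is absent from Ref.~\cite{SPH}. For $\beta=1$ and $s=0$ it makes the pressure {\it drop} by $\lambda_0^2\sigma^2/8\pi$ when the fluid is compressed through $v_M$.

\subsubsection{The free energy gained by screening}

A correction of order $\lambda^2$ is known from perturbation theory \cite{GH}. We need bounds that hold for all couplings and survive the thermodynamic limit.

\head{Lemma 1.} {\it For all $\Gamma>0$ and large $N$,
\be\label{var}
\sigma^2\ge\frac{9}{8\cdot24^{1/3}}\frac{Q^2}{a^2}\quad(\kappa\le24^{1/3}),\qquad
\sigma^2\le C\Big(1+\frac1\Gamma\Big)^2\frac{Q^2}{a^2}\quad(\kappa\le\kappa_0),
\ee
where $\kappa_0$ is arbitrary and $C$ depends only on $\kappa_0$. The lower bound holds for $\Omega^{-1}\int\phi^2$ in every configuration. By (\ref{HF}), in the same ranges of $\kappa$,
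\be\label{gain}
0.065\,Q^2a\lambda^2\le\fex(v,0)-\fex(v,\lambda)\le C(1+1/\Gamma)^2Q^2a\lambda^2 .
\ee}

\pf We use units with $a=1$, so that $\rho=3/4\pi$.

{\it Lower bound.} Let $\rho_\kk=\sum_je^{i\kk\cdot\rr_j}$. For $M\ge\kappa$,
\[
\int\phi^2\ge\frac{Q^2}{\Omega}\sum_{\kk\ne0}\frac{(4\pi)^2|\rho_\kk|^2}{(k^2+M^2)^2}
\ge NQ^2\Big(\frac{2\pi}M-\frac{12\pi}{M^4}\Big).
\]
In the last step we added and subtracted the term $\kk=0$. The full sum is a double sum over ions of the positive kernel $2\pi e^{-Mr}/M$, of which we kept the diagonal. Now take $M^3=24$.

{\it Upper bound, step 1: energy.} Let $M=\kappa_0+1$, and let $Y$ be the periodization of $e^{-Mr}/r$. The function $G_\kappa-G_M$ has nonnegative Fourier coefficients and is at most $C$ at the origin. Also $G_M=Y-4\pi/M^2\Omega$. This gives the Onsager-type bound
\be\label{ons}
U\ge\Gamma\sum_{i<j}Y(\rr_{ij})-C\Gamma N,\qquad\text{and hence}\qquad
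\Big\langle\sum_{i<j}Y(\rr_{ij})\Big\rangle\le CN
\ee
by (\ref{jensen}). Let $n_R(\rr)$ count the ions within distance $R$ of $\rr$. Since $Y$ is bounded below for $r\le4$, (\ref{ons}) implies $\av{\int n_2^2}\le CN$.

{\it Step 2: one-sided tails.} This step adapts an argument of Cohen and Hern\'andez, who used it to bound the $L^1$ norm of the unscreened potential \cite{CH}. Put $\Phi=Q\phi/T$ and $\Phi_j=\Gamma\sum_{i\ne j}G_\kappa(\rr_{ij})$, and denote positive and negative parts by $\pm$. In a fixed box,
\[
\av{e^{-\Phi(\rr)}}_N=Z_{N+1}/Z_N,\qquad \av{e^{\Phi_j}}_N=Z_{N-1}/Z_N .
\]
The first ratio is at least 1 for every $N$, because $\Phi$ has zero mean. Hence the second is at most 1. Applying the second identity to $N+1$ ions, we get
\[
Z_N/Z_{N+1}\ge\exp[2\av U_{N+1}/(N+1)]\ge e^{-C\Gamma}.
\]
Thus $\av{e^{\Phi_j}}\le1$ and $\av{e^{-\Phi(\rr)}}\le e^{C\Gamma}$. It follows that
\be\label{tails}
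\av{(\Phi_j)_+^2}\le2,\qquad \av{\Phi_-(\rr)^4}\le C(1+\Gamma)^4 .
\ee

{\it Step 3: the positive part.} We transfer the bound at the ions to all of space by a maximum-principle argument; see Ref.~\cite{Thoma} for related uses of this principle. Let $\psi(\rr)$ be the mean of $\Phi$ over the unit ball around $\rr$. It satisfies $(-\Delta+\kappa^2)\psi=3\Gamma(n_1-1)$. Multiply by $\psi_+^2$ and integrate. The left side becomes $\int(2\psi_+|\nabla\psi|^2+\kappa^2\psi_+^3)\ge0$, so
\be\label{maxp}
\int\psi_+^2\le\int n_1\psi_+^2=\sum_j\int_{|\rr-\rr_j|<1}\psi_+^2 .
\ee
Let $\mathcal M_j$ denote the mean over the ball of radius 2 around $\rr_j$. For $|\rr-\rr_j|<1$,
\[
\psi(\rr)\le8\mathcal M_j\Phi_+=8\mathcal M_j\Phi+8\mathcal M_j\Phi_- .
\]
The part of $\Phi$ due to the ions $i\ne j$ satisfies $(\Delta-\kappa^2)\Phi\le3\Gamma$. Its mean over the sphere of radius $r$ around $\rr_j$ is therefore at most $\omega\Phi_j+3\Gamma(\omega-1)/\kappa^2$, where $\omega=\sinh(\kappa r)/\kappa r$. This expression stays bounded as $\kappa\to0$. Ion $j$ itself contributes at most $C\Gamma$ to $\mathcal M_j\Phi$. Hence $\mathcal M_j\Phi\le C(\Phi_j)_++C\Gamma$, and (\ref{maxp}) gives
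\[
\int\psi_+^2\le C\sum_j(\Phi_j)_+^2+CN\Gamma^2+C\int n_2\Phi_-^2 .
\]
By the Cauchy-Schwarz inequality, step 1 and (\ref{tails}), the average of the right side is at most $CN(1+\Gamma)^2$. The same bound holds for $\int\psi_-^2\le\int\Phi_-^2$.

{\it Step 4: short distances.} Averaging over the unit ball multiplies Fourier coefficients by a factor $\chi(k)$ with $|1-\chi|\le C\min(k^2,1)$. Therefore $|1-\chi|/(k^2+\kappa^2)\le C/[k^2+(M+1)^2]$. Using $e^{-(M+1)r}\le e^{-Mr}/r$, we obtain
\[
\int(\Phi-\psi)^2\le C\Gamma^2\Big[N+\sum_{i<j}Y(\rr_{ij})\Big].
\]
With (\ref{ons}) and step 3 this yields $\av{\int\Phi^2}\le CN(1+\Gamma)^2$, which is the claim.\eop

\subsubsection{The correlation term at weak coupling}

The next estimate adapts Mermin's inequality for the one-component plasma \cite{Mermin} to screened forces.

\head{Lemma 2.} {\it For all $\lambda\ge0$, $T$ and $v$,}
\be\label{corr}
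-\frac{Q^2k_D^2}{\lambda+\sqrt2k_D}\le f_c\le0 .
\ee

\pf Fix $\kk\neq0$. Let $S=\av{|\rho_\kk|^2}/N$ and $\JJ=\sum_je^{i\kk\cdot\rr_j}\nabla_jU$. We may integrate by parts, because $e^{-U}$ vanishes faster than any power when two ions meet. This gives
\[
\av{\rho_\kk^*\JJ}=i\kk N(S-1),\qquad
\av{|\JJ|^2}=k^2N(S-1)+b\Big\langle\sum_{i\ne j}(1-\cos\kk\cdot\rr_{ij})\,\Delta G_\lambda(\rr_{ij})\Big\rangle .
\]
Away from the origin, $\Delta G_\lambda=\lambda^2G_\lambda+4\pi/\Omega\ge0$. The last term is therefore at most $4\lambda^2\av U+2Nk_D^2\le2Nk_D^2$. The Cauchy-Schwarz inequality now reads
\[
k^2(S-1)^2\le S\,[k^2(S-1)+2k_D^2],
\]
that is, $S\ge k^2/(k^2+2k_D^2)$. Hence
\[
\frac{\av U}N=\frac{2\pi b}{\Omega}\sum_{\kk\ne0}\frac{S-1}{k^2+\lambda^2}
\ge-\frac{2\pi b}{\Omega}\sum_{\kk\ne0}\frac{2k_D^2}{(k^2+\lambda^2)(k^2+2k_D^2)}
\;\longrightarrow\;-\frac{bk_D^2}{\lambda+\sqrt2k_D}.
\]
Equation (\ref{jensen}) completes the proof.\eop

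To locate a critical point we also need derivatives.

\head{Lemma 3.} {\it There is $c_0>0$ such that $f_c/T$ is a smooth function of $(\ln\rho,\ln b,\ln\lambda)$ in the region $\rho b/\lambda^2\le c_0$, $b\lambda\le1$. Each derivative is bounded there by a constant that depends only on its order.}

\pf We have $f_c/T=f_Y/T-2\pi\rho b/\lambda^2$, where $f_Y$ is the excess free energy of the ordinary Yukawa gas. Let $\rho',b',\lambda'$ be complex numbers within a small fixed relative distance of $\rho,b,\lambda$. With $M=2\lambda$, split the pair interaction as
\[
W=b'\frac{e^{-\lambda'r}}r=b'\frac{e^{-Mr}}r+b'\frac{e^{-\lambda'r}-e^{-Mr}}r .
\]
The first part has a positive real part. The second has the Fourier transform $4\pi b'(M^2-\lambda'^2)/[(k^2+\lambda'^2)(k^2+M^2)]$, whose real part is positive, and its modulus at $r=0$ is at most 2. Hence $\sum_{i<j}{\rm Re}\,W(r_{ij})\ge-n$ for any $n$ particles. Moreover $\int|W|\le\Lambda:=Cb/\lambda^2$.

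For a complex interaction with these two properties, the Mayer series converges absolutely for activities $|\zeta|\le e^{-2}/\Lambda$, and $|\rho(\zeta)/\zeta-1|\le e(e-1)$ (Ref.~\cite{PU}, Theorem 2.1 with Assumptions 1 and 2$'$). By Schwarz's lemma, the density and the Yukawa pressure $P_Y/T$ both equal $\zeta[1+O(|\zeta|\Lambda)]$. For small $c_0$, Rouch\'e's theorem gives an analytic inverse $\zeta(\rho')$. Then $f_Y/T=\ln(\zeta/\rho')+1-P_Y/(T\rho')$ is analytic and bounded. Cauchy's estimates give the claim.\eop

\section{Results}

\subsubsection{The criterion at arbitrary coupling}

Write $f=h-D$, where $h=f_0+\fex(v,0)$ describes the unscreened fluid. The gain $D(v)=\fex(v,0)-\fex(v,\lambda(v))$ is nonnegative by (\ref{HF}).

We call a function $g$ {\it strictly stable} at $v_M$ if, for some $P$ and some $k>0$,
\be\label{stable}
g(v)+Pv\ge g(v_M)+Pv_M+k\frac{u^2}{1-u}\qquad\text{for all }v>B .
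\ee

Choose $u_0>0$ so small that the interval $I=\{v:|u|\le u_0\}$ lies in $v>B$ and $\lambda_0^2u_0^\beta a(v_M)^2\le24^{2/3}$. Let $\bar K>0$ be an upper bound for $v_M^2f_0''$ on $I$. Define
\be\label{z}
c_1=0.065\,Q^2\lambda_0^2\min_Ia,\qquad
z=\min\Big\{u_0,\ \max_{0\le u\le u_0}\big[(2c_1/\bar K)^{1/2}u^{\beta/2}-u\big]\Big\}.
\ee
For $\beta<2$ we always have $z>0$. For $\beta=1$, $z=c_1/2\bar K$ whenever this number is at most $u_0$.

\head{Theorem 1.} {\it Let $T$, $Q$, $\lambda_0$ and $\beta$ be any positive numbers.

(a) No equilibrium volume, at any pressure, lies in the range
\be\label{gap}
0\le v/v_M-1<z-\tau ,
\ee
where $\tau=0$ for $s=0$ and $\tau=O(s^{\beta/2})$ for small $s$. Thus for $\beta<2$ and $s=0$ the volume jumps from the metal to the nonmetal at every temperature. At each temperature the jump survives a sufficiently small rounding.

(b) Let $s=0$ and $\beta\ge2$, and let $h$ be strictly stable at $v_M$. For small $\lambda_0$ the equilibrium isotherm passes continuously through $v_M$. For $\beta>2$ the threshold remains locally stable for every $\lambda_0$. Volumes at which $h$ is strictly stable exist for all $T$ and $Q$.

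(c) Replace $f_0$ by the ideal-gas term, and add to $H$ a hard core of diameter $d$ and a pair potential $V$ with $|V|+|rV'|\le Cr^{-4}$ for $r\ge d$. Let $s=0$ and $\beta\le1$. At each $T$, for almost every $v_M$ in a range where $h$ is finite, the threshold and the adjacent nonmetallic volumes lie strictly above the convex envelope of $f$.}

\pf (a) At $\lambda=0$, $U$ is $\Gamma$ times a function of the reduced coordinates. Hence $-\ln Z_N$ is concave in $\Gamma$, and by (\ref{jensen}) it is nonincreasing. Since $\Gamma\propto v^{-1/3}$ is convex in $v$, $\fex(v,0)$ is concave in $v$. Therefore $h-\bar Ku^2/2$ is concave on $I$.

For $0\le u\le u_0$ we have $[x]_s\ge x\ge u$. The gain increases with $\lambda$, so (\ref{gain}) gives $D\ge c_1u^\beta$. Let $\eta$ be the maximum of $D$ on the part $v\ge v_M$ of $I$, and put $\tau=(2\eta/\bar K)^{1/2}$. On that part $\lambda^2\le\lambda_0^2(s\ln2)^\beta$, so $\eta=O(s^\beta)$ by (\ref{gain}), and $\eta=0$ for $s=0$.

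Suppose that $v_+=v_M(1+z_+)$, with $0\le z_+<z-\tau$, minimizes $f+Pv$. Put $\hat h=h+Pv-\min(f+Pv)$. Then $\hat h\ge D\ge0$ and $\hat h(v_+)=D(v_+)\le\eta$. By the concavity just shown, there is a number $\xi$ such that, on $I$,
\[
0\le\hat h(v_++tv_M)\le\eta+\xi t+\tfrac12\bar Kt^2 .
\]
The choices $t=\pm\tau$, or $t\to\pm0$ if $\tau=0$, show that $|\xi|\le\bar K\tau$. The right side is thus at most $\frac12\bar K(|t|+\tau)^2$. Taking $t=-(z_++u)$, we find
\[
c_1u^\beta\le\tfrac12\bar K(z_++u+\tau)^2\qquad(0\le u\le u_0).
\]
This implies $z_+\ge z-\tau$, a contradiction.

Finally, $f$ is continuous and $f-f_0$ is bounded, by Lemma 2. The equilibrium volume therefore decreases from $\infty$ to $B$ as $P$ increases, and its graph is closed. It must jump over the range (\ref{gap}).

(b) We have $D=0$ for $u\le0$. For $u>0$, the upper bound in (\ref{gain}) and $x\le uv_M/B$ give $D\le C\lambda_0^2u^\beta$, with $C$ uniform for bounded $\lambda_0$. For small $\lambda_0$ this is at most $ku^2/2$. Then $v_M$ is the unique minimizer of $f+Pv$, and the isotherm is continuous at that pressure. For $\beta>2$ the same comparison holds near $u=0$, whatever the value of $\lambda_0$.

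For the last claim, take any $P_1,k_1>0$ and let $v_M$ be a global minimizer of $h+P_1v-k_1/v$. Then (\ref{stable}) holds with $P=P_1+k_1/v_M^2$ and $k=k_1/v_M$.

(c) The lower bound of Lemma 1 holds in every configuration, so we still have $D\ge c_1u^\beta$. Now expand the unscreened fluid at fixed reduced coordinates. This creates no overlaps. The energy changes at the rate $[-H+\sum_{i<j}r_{ij}V'(r_{ij})]/3v$, which is at most $CN$ by (\ref{ons}) and the hard core. So $h-Cv$ is locally nonincreasing for every $N$. The same is true in the limit, which we take along a subsequence if necessary.

By Lebesgue's theorem, $h$ is differentiable at almost every $v_M$. At such a point,
\[
f(v_M+uv_M)+f(v_M-uv_M)-2f(v_M)\le o(u)-c_1u^\beta<0
\]
for small $u>0$. Thus $f(v_M)$ lies strictly above a chord. Since $h$ is continuous at $v_M$, so do the values of $f$ at the adjacent nonmetallic volumes.\eop

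The exponent $\beta=2$ is marginal. Part (b) gives a continuous isotherm for small $\lambda_0$, whereas part (a) gives a jump when $2c_1>\bar K$.

\subsubsection{Coexistence line and critical point}

We now take $\beta=1$ and fix $A$, $B$, $v_M$ and $\lambda_0$. Let $T_1$ be a temperature at which $v_M$ lies outside the closed van der Waals coexistence region, so that $f_0$ is strictly stable at $v_M$. For $T\ge T_1$ define
\be
P_0=-f_0'(v_M),\qquad K=v_M^2f_0''(v_M)=\frac{Tv_M^2}{(v_M-B)^2}-\frac{2A}{v_M},\qquad
\delta=\Big(\frac{Q^2\lambda_0}{2K}\Big)^{2/3},\qquad\theta=\frac s\delta .
\ee
The parameter $\delta$ is small at weak coupling or at high temperature. At fixed $Q$ and $s$, $\theta$ increases with $T$.

We first need the shape of $R(y)=\sqrt L$, where $L=\ln(1+w)$ and $w=e^y$. Put $q=w/L=\int_0^1(1+w)^t\,dt$, so that $q>1$ and $0<dq/dw\le1/2$. Differentiation gives
\be\label{R}
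R''=\frac{w^2\,(2/q-1)}{4(1+w)^2L^{3/2}},\qquad
R'''=\frac{w\,[1+3(q-1)^2-4w]}{8(1+w)^3L^{1/2}} .
\ee
Thus $R''>0$ exactly when $q<2$. In that range the bracket in $R'''$ has a $w$-derivative of at most $-1$. The bracket equals 1 at $w=0$. It is negative at $q=2$, where $w\ge2$.

Hence the positive part of $R''$ has a single, nondegenerate maximum $R''_*$, located by $4w=1+3(q-1)^2$. This gives
\be
w_*\approx0.262,\qquad R''_*\approx0.0745,\qquad\theta_*:=(R''_*)^{2/3}\approx0.177 .
\ee

\head{Theorem 2.} {\it Fix $0<\theta_1<\theta_*<\theta_2$. The following statements hold for sufficiently small $\delta$. The terms $o(1)$ refer to $\delta\to0$, and in (a) and (b) they are uniform in $Q$ and $T\ge T_1$.

(a) For $0\le\theta\le\theta_1$ the volume has a jump of order $\delta v_M$ near $v_M$. For $s=0$ the coexisting volumes and the pressure are
\be\label{coex}
\frac{v_{\rm metal}}{v_M}=1-\Big[\frac14+o(1)\Big]\delta,\qquad
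\frac{v_{\rm nonmetal}}{v_M}=1+\Big[\frac34+o(1)\Big]\delta,\qquad
P=P_0-\Big[\frac34+o(1)\Big]\frac{K\delta}{v_M}.
\ee

(b) Fix $Q$ and $s>0$, and suppose that the temperatures with $\theta_1\le\theta\le\theta_2$ are at least $T_1$. Consider these temperatures and the pressures $|P-P_0|\le p_0K\delta/v_M$, where $p_0$ is a large constant. There is a unique $T_c$ such that the isotherm has exactly one jump for $T<T_c$ and is smooth for $T>T_c$. The jump closes at an ordinary critical point, where
\be\label{Tc}
K(T_c)=\tfrac12\big[R''_*+o(1)\big]\,Q^2\lambda_0\,s^{-3/2},\qquad
\frac{v_c}{v_M}=1+\big[-\ln w_*+o(1)\big]s .
\ee

(c) Fix $T$ with $T_1\le T<8A/27B$, and let $Q$ be small and $\theta\le\theta_1$. Then the isotherm has a second jump, the liquid-vapour transition, at a different pressure. The phase between the two jumps is a nonmetallic liquid if $v_M<3B$ and a metallic vapour if $v_M>3B$.}

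\pf Put $v=v_M(1-\delta y)$ and $p=(P-P_0)v_M/K\delta$. The equilibrium states minimize $F(y)-py$, where
\[
F=\frac{f(v)-f_0(v_M)+P_0(v-v_M)}{K\delta^2}.
\]
For $T\ge T_1$ the ratio $K/T$ lies between positive constants, so $b$ is of order $\delta^{3/2}$. Lemma 2 gives $|f_c|\le CT\delta^{9/4}$ for all $v>B$. Also $Q^2\lambda/2=K\delta^2[x/\delta]_\theta^{1/2}$. Therefore
\be\label{lim}
F-F_\theta\to0,\qquad F_\theta(y)=\tfrac12y^2-[y]_\theta^{1/2},
\ee
uniformly for bounded $y$ and $0\le\theta\le\theta_2$.

Distant states do not compete. Raising $T$ above $T_1$ adds to $f_0$ a multiple of $-\ln(v-B)$, which is itself strictly stable. So (\ref{stable}) holds for $f_0$ with $k$ proportional to $T$, and for all admissible $y$,
\[
F(y)\ge c\min(y^2,|y|/\delta)-C(1+|y|^{1/2})
\]
with some $c>0$. For $|p|\le p_0$ and small $\delta$, every minimizer thus lies in a fixed interval $|y|\le y_0$.

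(a) For $\theta>0$ we have $F_\theta''=1-\theta^{-3/2}R''(y/\theta)$. Hence $F_\theta$ is nonconvex for $0<\theta<\theta_*$, and it is also nonconvex for $\theta=0$. By (\ref{lim}) and compactness in $\theta$, $F$ lies strictly above a chord on an interval whose length is bounded below. The minimizers jump over this interval.

For $\theta=0$, $F_0$ is strictly convex on either side of $y=0$. Its only double tangent is the line $-3y/4-9/32$, which touches at $y=-3/4$ and $y=1/4$. Minimizers of $F-py$ converge to minimizers of $F_0-py$, and they are monotone in $p$. This gives (\ref{coex}).

(b) We strengthen (\ref{lim}) to convergence of derivatives. Use $y$ and $\ln\theta$ as coordinates on the rectangle $|y|\le y_0$, $\theta_1\le\theta\le\theta_2$. There $\lambda$ is of order $\delta^{1/2}$, so $\rho b/\lambda^2=O(\delta^{1/2})$ and $b\lambda=O(\delta^2)$. The map to $(\ln\rho,\ln b,\ln\lambda)$ has uniformly bounded derivatives of every order. By Lemma 3, so has $f_c/T$.

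For $g=f_c/T$ we use the interpolation inequality $\|g\|_{C^4}\le C_n\|g\|_\infty^{1-4/n}\|g\|_{C^n}^{4/n}$ with $n>36$. Since $\|g\|_\infty=O(\delta^{9/4})$, it gives $\|g\|_{C^4}=o(\delta^2)$. The Taylor remainder of $f_0$ and the difference between $x$ and $u$ change $F$ by $O(\delta)$ in $C^4$. Hence (\ref{lim}) holds in $C^4$.

Let $\mathcal J$ be the interval on which $R''(y/\theta)\ge\theta_1^{3/2}/2$. Choose $p_0$ larger than $1+\max_{\mathcal J}|F_\theta'|$ for all $\theta\in[\theta_1,\theta_2]$, and $y_0$ so large that $\mathcal J\subset(-y_0,y_0)$. Outside $\mathcal J$ we have $F''\ge1/2-o(1)$. Inside $\mathcal J$, by (\ref{R}), $F'''$ has exactly one zero, and $F''''>0$ there.

The value of $F''$ at this zero is $1-(\theta_*/\theta)^{3/2}+o(1)$. Its derivative with respect to $\ln\theta$ is $\frac32(\theta_*/\theta)^{3/2}+o(1)>0$. It therefore vanishes at a unique $\theta_c=\theta_*+o(1)$.

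For $\theta>\theta_c$ we have $F''>0$ on $|y|\le y_0$. For $\theta<\theta_c$, $F''$ is negative on exactly one interval, so there is exactly one double tangent. At $\theta_c$ we have $F''=F'''=0$ and $F''''>0$ at a point with $y/\theta=\ln w_*+o(1)$. This is an ordinary critical point, and (\ref{Tc}) follows.

(c) We have $|f-f_0|\le CQ^2$ uniformly in $v$. As $Q\to0$, the equilibrium volumes therefore converge to those of the van der Waals fluid. By monotonicity in $P$, there is a jump whose pressure and end points tend to the van der Waals values. The volume $v_M$ lies outside the coexistence interval, which contains $3B$, so $P_0$ differs from the saturation pressure. The jump of part (a) is thus a different one. The position of $v_M$ relative to $3B$ identifies the intermediate phase.\eop

Temperatures as required in (c) exist whenever $v_M\ne3B$. The model thus produces both ZL arrangements with two transitions, one with the metal-nonmetal line in the liquid and one with it in the vapour.

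The proof of (b) also shows that near the second critical point Eq.~(\ref{eos}) reduces to
\be
P\simeq\frac T{v-B}-\frac A{v^2}+\frac{Q^2}2\frac{d\lambda}{dv},
\ee
with an error $o(K\delta/v_M)$. For any fixed $Q$, part (b) applies once $s$ is small enough, and it gives
\be\label{Tc2}
T_c\simeq0.0373\,(1-B/v_M)^2\,Q^2\lambda_0\,s^{-3/2}\qquad(s\to0).
\ee

\section{Discussion}

The proposal of SPH, that a continuous electronic transition makes the ions separate, is thus a theorem for their screening law. It needs neither special parameters nor an assumption about the pair correlations. It holds for all $\beta<2$, and by Theorem 1(b) this range cannot be enlarged. For $\beta\le1$ it also holds, for almost every threshold, when the cores and the attraction are treated exactly.

One conclusion of Ref.~\cite{SPH} has to be revised. There the screening pressure is continuous at the threshold and has a bounded slope, so the thermal pressure removes the instability at a finite temperature even for $s=0$. In the exact equation of state (\ref{eos}), the term $d\lambda^2/dv$ is more singular by one derivative, and no temperature can compensate for it. For $\beta<2$, the line through the threshold can therefore end in a critical point only if the electronic transition is rounded. Equation (\ref{Tc}) gives the relation between the two for $\beta=1$.

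The $T^2$ term that SPH left for later work can be included in Theorem 1. With the density of states $\lambda^2/4\pi e^2$, the Sommerfeld free energy per ion is $-\pi T^2v\lambda^2/24e^2$. It adds a positive multiple of $\lambda^2$ to $D$. Theorem 1 remains valid with changed constants, and the specific heat acquires its expected volume dependence. Theorem 2 does not include this term.

Some limitations remain. The law (\ref{law}) is an input, as it is in Ref.~\cite{SPH}. We have not derived it from electronic theory, and the static screening of a real system need not follow the critical one-particle density of states. The localized electrons act only as a uniform background. Since $\lambda$ depends on the mean density, the critical point is classical, and the micro-emulsions discussed in Refs.~\cite{Pilgrim,SPH} are not described.

Theorem 1 covers the strong couplings of real metals, but it does not say whether the jump then merges with the liquid-vapour transition. Theorem 2 is asymptotic, so (\ref{Tc2}) is not a numerical prediction for mercury or rubidium. It also does not exclude further jumps of vanishing size away from the threshold. Locating the critical point at strong coupling would require control of the volume derivatives of $\av H$ and $\sigma^2$ in Eq.~(\ref{eos}).

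\end{document}
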